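\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\SAff}{\mathrm{SAff}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\eps}{\varepsilon}
\title{Entropy of generic affine twists of holomorphic automorphisms of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $F$ be any holomorphic automorphism of $\C^2$ whose graph has positive order of growth. We prove that $A\circ F$ has infinite topological entropy for a Baire generic affine map $A$, and for a dense open set of $A$ if the order is finite. With no growth assumption, we prove that if $F$ is not affine and has Jacobian $1$, then $A\circ F$ has positive entropy for a dense open set of affine maps of determinant $1$.

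No normal form is assumed for $F$. The main tool is a theorem of islands for automorphisms: a ball in which the graph has large and doubling volume contains many disjoint sheets of a definite size.
\end{abstract}

\section{Introduction}

Let $F$ be a holomorphic automorphism of $\C^2$. Its \emph{topological entropy} is the supremum of the entropies of its restrictions to compact invariant sets. We want to know whether the nonlinearity of $F$ forces this number to be positive, and whether transcendence forces it to be infinite.

In one variable, every transcendental entire function has infinite entropy, by a theorem of Wendt and of Benini, Forn\ae ss and Peters (see \cite{BFP}). In two variables the shear $(x,y)\mapsto(x,y+h(x))$ has zero entropy for every entire $h$, so the question has to be asked generically. Let $\Aff$ be the group of affine automorphisms of $\C^2$ and $\SAff$ the subgroup of those of determinant $1$. We call the maps $A\circ F$, $A\in\Aff$, the \emph{twists} of $F$. If $F$ is polynomial of degree $d$, the work of Friedland--Milnor and Smillie \cite{FM,S} shows that a generic twist has entropy $\log d$. The problem is to find the transcendental counterpart of this formula.

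\medskip

It has been solved for maps of a special form. Dujardin \cite{Du} gave examples of transcendental H\'enon maps $(x,y)\mapsto(h(x)-\delta y,x)$ with infinite entropy. Arosio, Benini, Forn\ae ss and Peters \cite{ABFP} proved that all of them have infinite entropy, answering a question of Dujardin and Sibony, and Kaur \cite{K} treated shift-like maps. These proofs apply one variable function theory to $h$. In another direction, Arosio and L\'arusson \cite{AL} proved that a generic element of the whole automorphism group has transverse homoclinic points. Their perturbations come from Anders\'en--Lempert theory and range over an infinite dimensional space.

Neither method applies to the twists of an arbitrary automorphism, where there is no function $h$ and there are only six parameters. This is the case we consider. Let $\Gamma\subset\C^4$ be the graph of $F$ and $B(R)$ the ball of center $0$ and radius $R$. Put
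$$\Theta(R):=\frac{\Vol(\Gamma\cap B(R))}{\pi^2R^4/2},\qquad
\rho(F):=\limsup_{R\to\infty}\frac{\log\Theta(R)}{\log R}.$$
The function $\Theta$ is nondecreasing, and it is bounded exactly when $F$ is polynomial \cite{St}. It plays the role of the degree at scale $R$. We call $\rho(F)$ the \emph{order of the graph}. If $\rho(F)>0$, then
\begin{equation}\label{growth}
\limsup_{R\to\infty}\frac{\Theta(2R)}{\Theta(R)}>1.
\end{equation}
An \emph{$N$-horseshoe} of a map is a compact invariant set on which the map itself is conjugate to the full two-sided shift on $N$ symbols. Our results are the following.

\begin{Theorem}\label{main}
Let $F$ be a holomorphic automorphism of $\C^2$.
\begin{enumerate}
\item Assume that $0<\rho(F)\leq\infty$, or only that \eqref{growth} holds. For every $N$, the map $A\circ F$ has an $N$-horseshoe for all $A$ in a dense open subset of $\Aff$. Hence, for $A$ in a dense $G_\delta$ set, $A\circ F$ has infinite entropy and infinitely many periodic points of each period.
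\item If $0<\rho(F)<\infty$, the last conclusion holds on a dense open set.
\item Points 1 and 2 also hold with $\SAff$ in place of $\Aff$.
\item Assume only that $F$ is not affine and has Jacobian $1$. For $A$ outside a pluripolar subset of $\SAff$, every saddle fixed point of $A\circ F$ has a transverse homoclinic point. For $A$ in a dense open subset of $\SAff$, the map $A\circ F$ has positive entropy.
\end{enumerate}
\end{Theorem}

The assumption $\rho(F)>0$ holds on a dense $G_\delta$ subset of the automorphism group (Remark \ref{residual}). It does not hold for every transcendental automorphism. When $\Theta$ is unbounded and $\Theta(2R)/\Theta(R)\to1$, we do not prove infinite entropy, and point 4 is all that we obtain.

\medskip

We now describe the proof. In Section \ref{diagonal} we find balls close to the diagonal of $\C^2\times\C^2$ in which $\Gamma$ has large and doubling volume and is not tangent to the radial direction. The last condition is needed because a linear twist sends radial lines to radial lines, so it cannot make them cross away from the origin.

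In Section \ref{sheets} we cut many sheets of a definite size out of such a ball. Limits of curves of controlled genus are known to be laminar, by Bedford--Lyubich--Smillie \cite{BLS} and De Th\'elin \cite{DT}. De Th\'elin's criterion for higher dimensional varieties \cite{DT2} requires a curvature bound that we do not have for $\Gamma$. We use instead the two families of slices of $\Gamma$ given by the lines of the source and of the target. They are copies of $\C$, so most of their points lie on large discs. The injectivity of $F$ makes these discs fit together, and the cross theorem fills them into bidiscs. In Section \ref{horseshoes} a small twist turns the sheets into a horseshoe.

Point 4 is proved in Section \ref{homoclinic}. We verify the property for a strongly hyperbolic diagonal twist and propagate it with a plurisubharmonic function of the parameter. This scheme is due to Bedford and Diller \cite{BD} for birational maps and was extended to rational maps by Vigny \cite{V}. Our function is built from the coordinates of homoclinic points. For polynomial automorphisms, the continuation of such points was studied by Buzzard, Hruska and Ilyashenko \cite{BHI}.

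\medskip

\noindent{\bf Notations and preliminaries.}
Points of $\C^4$ are written $p=(z,w)$, so that $\Gamma=\{w=F(z)\}$. We write $B(p,r)$ for balls of $\C^4$, $D(r)$ for the disc of center $0$ and radius $r$ in $\C$, and $D:=D(1)$. The Euclidean K\"ahler form is $\beta=\beta_1+\beta_2$, where $\beta_1$ and $\beta_2$ come from the two factors, and $dd^c=\frac i\pi\partial\bar\partial$. Functions on $\Gamma$ are integrated against $\Vol=\beta^2/2$. For $p\in\Gamma\setminus\{0\}$, let $p^\perp$ be the component of the vector $p$ normal to $\Gamma$ at $p$, and put
$$\sigma(p):=|p^\perp|/|p|\in[0,1].$$
The letters $c$ and $C$ denote positive constants which may change from line to line.

We use the cross theorem of Siciak in the following form (see \cite{Si,JP}). For $E\subset D$, let $\omega_E$ be the upper semicontinuous regularization of the supremum of the subharmonic functions on $D$ that are $\leq1$ on $D$ and $\leq0$ on $E$. The set $E$ is \emph{locally regular} at a point if, in every neighborhood of the point, the analogous function vanishes there. The points of $E$ where this fails form a polar set, and removing them leaves a locally regular set.

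\begin{theorem}\label{cross}
Let $E,E'\subset D$ be nonempty locally regular Borel sets. Every separately holomorphic function on $(E\times D)\cup(D\times E')$ extends holomorphically to $\{(\xi,\eta)\in D^2:\ \omega_E(\xi)+\omega_{E'}(\eta)<1\}$, with the same supremum norm.
\end{theorem}

\section{The graph is large near the diagonal}\label{diagonal}

For $0<\eps<1/2$, let $\Cone_\eps:=\{|w-z|<\eps|p|\}$. The goal of this section is the following statement.

\begin{proposition}\label{balls}
Assume \eqref{growth} and $F(0)\neq0$, and fix $\eps$. There are $c>0$ and balls $B(p_j,10r_j)\subset\Cone_\eps$ such that the sets $Y_j:=\Gamma\cap B(p_j,r_j)\cap\{\sigma\geq c\}$ satisfy
$$\Vol(Y_j)\geq c\,\Vol(\Gamma\cap B(p_j,10r_j)),\qquad r_j^{-4}\,\Vol(Y_j)\to\infty.$$
If $0<\rho(F)<\infty$, we can also require that $r_j\geq c(1+|p_j|)$.
\end{proposition}

\noindent$\bullet$ {\bf Comparison of weights.}

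Let $u_0:=\frac12\log(1+|p|^2)$. A smooth plurisubharmonic function $u$ on $\Gamma$ is called a \emph{weight} if $u-u_0$ is bounded. The next lemma is a version at infinity of Demailly's comparison theorem \cite[Chapter III]{De}.

\begin{lemma}\label{compare}
Let $u,v$ be weights and $\theta>1$. There is $K>1$ such that, for all large $R$,
$$\theta^{-1}\Theta(R/K)\leq\int_{\Gamma\cap B(R)}dd^cu\wedge dd^cv\leq\theta\,\Theta(KR).$$
\end{lemma}

\begin{proof}
We have $\theta u-v=(\theta-1)u_0+O(1)$. So if $K$ is large, for each $R\geq1$ there is a constant $a$ such that $\max(\theta u,v+a)$ equals $v+a$ on $\Gamma\cap B(R)$ and $\theta u$ outside $B(KR/2)$. For every smooth positive closed $(1,1)$-form $S$ on $\Gamma$, Stokes' theorem gives
$$\int_{\Gamma\cap B(R)}dd^cv\wedge S\leq\int_{\Gamma\cap B(KR)}dd^c\max(\theta u,v+a)\wedge S=\theta\int_{\Gamma\cap B(KR)}dd^cu\wedge S.$$
Using this twice in each direction, with $\theta^{1/3}$ in place of $\theta$, we compare $dd^cu\wedge dd^cv$ with $(dd^cu_0)^2$. By Stokes' theorem again, the mass of the latter on $\Gamma\cap B(R)$ is $\Theta(R)R^4/(1+R^2)^2$.
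\end{proof}

Let $T$ be an affine automorphism of $\C^4$ and $\Theta_T$ the function associated with $T(\Gamma)$. The lemma, applied to $u=v=u_0\circ T$, shows that for each $\theta>1$ there is $K$ with $\theta^{-1}\Theta(R/K)\leq\Theta_T(R)\leq\theta\,\Theta(KR)$ for large $R$. Thus the two functions have the same order, and $\Theta_T/\Theta\to1$ if \eqref{growth} fails. It follows that \emph{condition \eqref{growth} and the number $\rho(F)$ are invariant under twists}.

\begin{lemma}\label{cone}
Assume $F(0)\neq0$. There are weights $u,v$ such that $dd^cu\wedge dd^cv$ vanishes outside $\Cone_{\eps/2}$ and is at most $C\sigma^2|p|^{-4}\,\Vol$. In particular $\Gamma$ meets $\Cone_{\eps/2}$.
\end{lemma}

\begin{proof}
Let $\widetilde\max$ be a regularized maximum which commutes with the addition of constants and equals the maximum when its arguments differ by at least $1$. Put
\begin{align*}
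u&:=\widetilde\max\big(\log|w_1-z_1|,\ \log(\eps|p|/100)\big),\\
v&:=\widetilde\max\big(\log|w_2-z_2|,\ \log(\eps|p|/100)\big).
\end{align*}
Near any point of $\Gamma$ outside $\Cone_{\eps/2}$, one of these functions is pluriharmonic. The differences $u-\log|p|$ and $v-\log|p|$ come from smooth functions on $\mathbb P^3$. Hence $u,v$ are weights, and $dd^cu$, $dd^cv$ are at most $C\,dd^c\log|p|$. On the tangent plane of $\Gamma$, the eigenvalues of $\pi|p|^2dd^c\log|p|$ with respect to $\beta$ are $1$ and $\sigma^2$. This gives the bound. The measure $dd^cu\wedge dd^cv$ is nonzero by Lemma \ref{compare}.
\end{proof}

\noindent$\bullet$ {\bf Proof of Proposition \ref{balls}.}

Choose $\theta>1$ and $R_j\to\infty$ with $\Theta_j:=\Theta(2R_j)\geq\theta^3\Theta(R_j)$. Since $\Theta$ is monotone, $\Theta_j\to\infty$. Take $u,v$ from Lemma \ref{cone} and $K$ from Lemma \ref{compare}. The mass of $dd^cu\wedge dd^cv$ between the radii $R_j/K$ and $2KR_j$ is at least $(\theta^{-1}-\theta^{-2})\Theta_j$. Let
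$$\Gamma_j:=\frac{2K}{R_j}\,\Gamma,\qquad K_1:=4K^2,\qquad \mathcal S:=\Cone_{\eps/2}\cap\{2\leq|p|\leq K_1\}.$$
With constants independent of $j$, we get
\begin{equation}\label{shell}
\int_{\Gamma_j\cap\mathcal S}\sigma^2\geq c\,\Theta_j,\qquad \Vol(\Gamma_j\cap B(2))\leq C\,\Theta_j.
\end{equation}

The volume of $\Gamma_j\cap\mathcal S$ may be much larger than $\Theta_j$. We show that a fixed proportion of a weighted volume is nevertheless carried by points where $\sigma$ is not small. Put
$$\chi(p):=\max\Big(0,\ \eps^2-\frac{\eps^2|p|^2}{2K_1^2}-\frac{|w-z|^2}{|p|^2}\Big).$$
This function is Lipschitz on $\{|p|\geq1\}$, vanishes outside $\Cone_\eps\cap B(2K_1)$, and is at least $\eps^2/4$ on $\mathcal S$. Where it is positive, $p\cdot\nabla\chi=-\eps^2|p|^2/K_1^2$. Let $0\leq\psi\leq1$ be smooth, equal to $0$ on $B(1)$ and to $1$ outside $B(2)$. The tangential divergence along $\Gamma_j$ of the vector field $\psi\chi^6p/|p|^4$ is
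$$|p|^{-4}\Big(4\psi\chi^6\sigma^2+6\psi\chi^5\,(p-p^\perp)\cdot\nabla\chi+\chi^6\,(p-p^\perp)\cdot\nabla\psi\Big).$$
Its integral is zero, because $\Gamma_j$ is a minimal submanifold and the field is $C^1$ with compact support. Isolating the term in $p\cdot\nabla\chi$, and writing all integrals on $\Gamma_j$, we obtain
$$\int_{|p|\geq2}\chi^5\leq C\int_{|p|\geq2}\chi^5\sigma+C\,\Vol(\Gamma_j\cap B(2)).$$
Together with \eqref{shell}, this gives a constant $C_1$ such that
$$\Theta_j+\int_{|p|\geq1}\chi^5\leq C_1\int_{|p|\geq2}\chi^5\sigma.$$
Let $c_1:=1/(2C_1)$. The set $\{\sigma<c_1\}$ contributes to the right side at most half of the left side. Therefore
\begin{equation}\label{proportion}
\Theta_j+\int_{|p|\geq1}\chi^5\leq2C_1\int_{|p|\geq2,\ \sigma\geq c_1}\chi^5.
\end{equation}

Cover $\{|p|\geq2,\ \chi>0\}$ by balls $B_i$ centered in this set, of radius $a\chi_i$, where $\chi_i$ is the value of $\chi$ at the center. By Vitali's lemma we can take the balls $\frac15B_i$ disjoint. If $a$ is small, the balls $10B_i$ lie in $\{|p|>1\}$ and $\chi_i/2\leq\chi\leq2\chi_i$ on $10B_i$. So they lie in $\Cone_\eps$ and have bounded overlap. Comparing volumes in $\C^4$ gives $\sum\chi_i^8\leq C$, hence $\sum\chi_i^9\leq C$. By \eqref{proportion},
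$$\sum_i\chi_i^5\Big(\chi_i^4\,\Theta_j+\Vol(\Gamma_j\cap10B_i)\Big)\leq C\sum_i\chi_i^5\,\Vol\big(\Gamma_j\cap B_i\cap\{\sigma\geq c_1\}\big).$$
The same inequality holds between the $i$-th terms for some $i=i(j)$. Undoing the dilation, $B_i$ gives the required ball.

Assume finally that $0<\rho_1<\rho(F)<\rho_2<\infty$. There are $s_j\to\infty$ such that the maximum of $\Theta(R)R^{-\rho_1}$ on $[1,s_j]$ is reached at $s_j$. Choose $R_j$ so that the maximum of $\Theta(R)R^{-\rho_2}$ on $[s_j,\infty)$ is reached at $2R_j$. Then $\Theta(R_j)\leq2^{-\rho_1}\Theta_j$, and $\Theta(2tR_j)\leq t^{\rho_2}\Theta_j$ for $t\geq1$. So \eqref{shell} holds, and moreover $\Vol(\Gamma_j\cap B(2K_1))\leq C\Theta_j$. It follows that $\Gamma_j\cap\mathcal S\cap\{\sigma\geq c\}$ has volume at least $c\,\Theta_j$ for some $c>0$. Cover $\mathcal S$ by a fixed finite family of balls $B$ with $10B\subset\Cone_\eps\cap B(2K_1)$. One of them carries a fixed proportion of that volume. After undoing the dilation, its radius is comparable to $R_j$ and its center has norm $O(R_j)$. \hfill$\Box$

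\begin{Remark}\label{residual}\rm
For each $n$, the automorphisms such that $\Theta(R)>R$ for some $R>n$ form an open set. This set is dense. Indeed, let $S_k(x,y):=(x,y+(x/r)^k)$ with $r$ large. Then $F\circ S_k\to F$ locally uniformly on $\{|x|<r\}$. On $D(r)\times D$ these maps are uniformly bounded, while the $L^2$ norms of their differentials tend to infinity. So $\Theta(R)\to\infty$ along this sequence for any fixed large $R$. Hence $\rho(F)\geq1$ on a dense $G_\delta$ set of automorphisms.
\end{Remark}

\section{Large graphs contain large sheets}\label{sheets}

In this section $\Gamma$ is the graph of an arbitrary automorphism of $\C^2$, and no constant depends on that automorphism.

\begin{proposition}\label{islands}
For every $c_0>0$ there is $\delta_0>0$ with the following property. Let $Y\subset\Gamma\cap B(1)$ be a Borel set whose volume $V$ satisfies
$$V\geq20,\qquad V\geq c_0\,\Vol(\Gamma\cap B(10)).$$
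Then there are unitary coordinates $(x,y)$ on the source and $(x',y')$ on the target, a point $b\in\C^2$, and at least $V/80$ holomorphic maps $s:D^2\to\Gamma\cap\overline{B(3)}$ with pairwise disjoint images, such that
$$s(0)\in Y,\qquad (x',y)\circ s(\xi,\eta)=b+\delta_0(\xi,\eta).$$
\end{proposition}

We call these maps \emph{sheets}.

\medskip

\noindent$\bullet$ {\bf Discs in an embedded line.}

Let $S$ be the image of a proper holomorphic embedding of $\C$ in $\C^4$, and let $\ell$ be a linear form of norm $1$. We call \emph{$\ell$-area} the measure $\frac i2d\ell\wedge d\bar\ell$ on $S$. A point $a\in S$ is \emph{$\delta$-regular} if $\ell$ has a holomorphic right inverse on $\ell(a)+D(\delta)$ which sends $\ell(a)$ to $a$ and takes its values in $S\cap\overline{B(a,1)}$.

\begin{lemma}\label{curves}
For $0<\tau<1/4$ there is $\delta>0$, depending only on $\tau$, such that the points of $S\cap B(2)$ which are not $\delta$-regular have $\ell$-area at most $C\tau^2\,\area(S\cap B(10))$. The constant $C$ is absolute.
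\end{lemma}

\begin{proof}
We combine three classical arguments: the local Gauss--Bonnet estimate of Ilmanen \cite{I}, the curvature estimate of Choi and Schoen \cite{CS}, and Fiala's area inequality \cite{F}. The induced metric on $S$ is complete. Its Gauss curvature is $-\kappa$, where $\kappa=2|\mathrm{II}(e,e)|^2$ for any unit tangent vector $e$.

Let $h:=|p|^2$ on $S$ and let $t<100$ be a regular value. By the maximum principle on $\C$, the components of $\{h<t\}$ are discs. The geodesic curvature of their boundary is
$$\frac{2+2\,p\cdot\mathrm{II}(e,e)}{|\nabla h|}\leq\frac{2+20\sqrt\kappa}{|\nabla h|}.$$
The Gauss--Bonnet formula gives $\int_{h<t}\kappa\leq\int_{h=t}(2+20\sqrt\kappa)/|\nabla h|$. Multiply by $100-t$ and integrate in $t$. By the coarea formula,
\begin{align*}
\frac12\int_{h<100}(100-h)^2\kappa&\leq\int_{h<100}(100-h)(2+20\sqrt\kappa)\\
&\leq\frac14\int_{h<100}(100-h)^2\kappa+600\,\area(S\cap B(10)).
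\end{align*}
Hence
\begin{equation}\label{curvature}
\mathcal K:=\int_{S\cap B(3)}\kappa\leq C\,\area(S\cap B(10)).
\end{equation}

Let $S(a,r)$ denote geodesic discs. We claim that there is an absolute $\eps_0>0$ such that $\int_{S(a,2\tau)}\kappa<\eps_0$ implies $\kappa\leq\tau^{-2}$ on $S(a,\tau)$. Suppose the conclusion fails. The maximum of $(2\tau-\mathrm{dist}(a,\cdot))^2\kappa$ on $S(a,2\tau)$ is then larger than $1$. Let it be reached at $a'$, and put $t:=\kappa(a')^{-1/2}$. The disc $S(a',t/2)$ lies in $S(a,2\tau)$, and $\kappa\leq4t^{-2}$ on it. It therefore contains the graph of a holomorphic map $f$ over a disc of radius $ct$ of the tangent line at $a'$, with $|f'|\leq1$ and $|f''(0)|\geq c/t$. On this graph $\kappa$ is comparable to $|f''|^2$. The mean value inequality gives an absolute lower bound for $\int\kappa$, which proves the claim.

Let $Z$ be the set of $a\in S\cap B(2)$ with $\int_{S(a,2\tau)}\kappa\geq\eps_0$, and let $P\subset Z$ be a maximal $4\tau$-separated set. Then $\#P\leq\mathcal K/\eps_0$, and
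$$Z\subset U:=\bigcup_{a\in P}S(a,4\tau)\subset B(3).$$
Divide $U$ into cells according to the nearest point of $P$, breaking ties by a fixed order. The cell of $a$ is star-shaped with respect to $a$. Since $S$ is simply connected and nonpositively curved, it has global polar coordinates around $a$. The area element is $J\,dr\,d\vartheta$, with $J''=\kappa J$, $J(0)=0$ and $J'(0)=1$. On a ray of the cell, of length $l\leq4\tau$, we have $J(r)\leq r(1+\int_0^l\kappa J)$. Integrating in $r$ and $\vartheta$ and summing over the cells gives
$$\area(Z)\leq\area(U)\leq8\tau^2(2\pi\,\#P+\mathcal K)\leq C\tau^2\,\area(S\cap B(10)),$$
where we used \eqref{curvature}. The $\ell$-area of $Z$ is at most its area.

The points of $S\cap B(2)$ where $d\ell$ has norm less than $\tau$ on the tangent line have $\ell$-area at most $\tau^2\area(S\cap B(2))$. Let $a\in S\cap B(2)$ be outside this set and outside $Z$. By the claim, $S$ contains a graph $\varphi:D(c\tau)\to S$ with $\varphi(0)=a$, $|\varphi'(0)|=1$ and $|\varphi'|\leq2$. The function $\ell\circ\varphi$ has derivative of modulus at least $\tau$ at $0$ and at most $2$ everywhere. By Cauchy's estimates it is injective on a disc of radius $c\tau^2$, whose image contains $\ell(a)+D(c\tau^3)$. So $a$ is $c\tau^3$-regular.
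\end{proof}

\noindent$\bullet$ {\bf Choice of the centers.}

We begin the proof of Proposition \ref{islands}. Both projections of $\Gamma$ are injective, so $\beta_1^2/2$ and $\beta_2^2/2$ each have mass at most $\pi^2/2$ on $Y$. Hence $\int_Y\beta_1\wedge\beta_2\geq V/2$. For unit linear forms $y$ on the source and $x'$ on the target, let $m$ be the pull-back to $\Gamma$ of the Lebesgue measure by $\Pi:=(x',y)$. The average of $m$ over all choices of $x',y$ is $\beta_1\wedge\beta_2/4$. We fix a choice with $m(Y)\geq V/8$.

The \emph{horizontal slices} $\Gamma\cap\{y=\mathrm{const}\}$ are parametrized by $x\in\C$, and the \emph{vertical slices} $\Gamma\cap\{x'=\mathrm{const}\}$ by $y'\in\C$. Lemma \ref{curves} applies to the former with $\ell=x'$ and to the latter with $\ell=y$. Call a point of $\Gamma$ \emph{regular} if it is $\delta$-regular in both of its slices. This is a closed condition by Montel's theorem. A regular point is the center of a \emph{horizontal disc} and of a \emph{vertical disc} of each radius $t\leq\delta$, the radius being measured by $x'$ and by $y$ respectively.

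The measure $m$ is the integral of the $x'$-areas of the horizontal slices, and also of the $y$-areas of the vertical slices. For either family, the integral of the areas of the slices in $B(10)$ is at most $\Vol(\Gamma\cap B(10))$. So the set $I$ of irregular points of $\Gamma\cap B(2)$ satisfies
$$m(I)\leq C\tau^2V/c_0.$$

Call $a\in Y$ a \emph{center} if it is regular and if, for every $t\leq\delta/5$, the regular points occupy more than half of the $x'$-area of its horizontal disc of radius $t$, and more than half of the $y$-area of its vertical disc of radius $t$. All these discs lie in $B(2)$.

Fix a horizontal slice. Each regular point of $Y$ in it that fails the horizontal condition has a disc of radius at most $\delta/5$ which is at least half filled by $I$. As in Vitali's lemma, select a disjoint subfamily such that every disc meets a selected one of at least half its radius. Two inverse branches of $x'$ defined on discs agree on their common domain as soon as they agree at one point. So the selected discs, enlarged five times, cover the whole family. The failing points therefore have at most $50$ times the $x'$-area of $I$ in that slice.

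The same holds vertically, so the points of $Y$ which are not centers have measure at most $101\,m(I)$. We fix $\tau$, hence $\delta$, in terms of $c_0$ so that this is at most $V/16$. The centers then have measure at least $V/16$. Their image by $\Pi$ lies in the unit ball of $\C^2$, which has volume less than $5$. By the area formula, some fiber $\Pi^{-1}(b)$ contains at least $V/80$ centers.

\medskip

\noindent$\bullet$ {\bf From a center to a sheet.}

Let $a\in\Pi^{-1}(b)$ be a center. We use the coordinates $(\xi,\eta)=(\Pi-b)/\delta$. Let $H_0,V_0:D\to\Gamma$ be the horizontal and vertical discs of $a$, and put
$$E:=\{|\xi|\leq\tfrac15:\ H_0(\xi)\text{ is regular}\},\qquad
E':=\{|\eta|\leq\tfrac15:\ V_0(\eta)\text{ is regular}\}.$$
These compact sets contain $0$ and fill more than half of each $D(t)$, $t\leq1/5$. For $\xi\in E$, let $V_\xi:D\to\Gamma$ be the vertical disc of $H_0(\xi)$. For $\eta\in E'$, let $H_\eta:D\to\Gamma$ be the horizontal disc of $V_0(\eta)$. All of them lie in $\overline{B(3)}$. The points $V_\xi(\eta)$ and $H_\eta(\xi)$ have the same projection, but $\Pi$ has many branches, so their equality needs a proof.

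\begin{lemma}\label{commute}
There is an absolute constant $t_0\in(0,1/5)$ such that $V_\xi(\eta)=H_\eta(\xi)$ for all $\eta\in E'$ and all $\xi\in E$ with $|\xi|\leq t_0$.
\end{lemma}

\begin{proof}
Put $g_\xi:=x\circ V_\xi$ and $k_\eta:=x\circ H_\eta$. A point of $\Gamma$ is determined by its coordinates $(x,y)$. Hence each $k_\eta$ is univalent on $D$, and $g_\xi-g_{\xi'}$ has no zero when $\xi\neq\xi'$.

Fix $\eta\in E'$ and write $k:=k_\eta$, so that $k(0)=g_0(\eta)$. It is enough to prove that
\begin{equation}\label{quarter}
|g_\xi(\eta)-g_0(\eta)|<|k'(0)|/4.
\end{equation}
Indeed, Koebe's theorem then gives $g_\xi(\eta)=k(\xi'')$ for some $\xi''\in D$. The points $V_\xi(\eta)$ and $H_\eta(\xi'')$ have the same coordinates $(x,y)$, so they are equal, and $\xi''=\xi$.

The functions $g_\xi-g_0$, $\xi\neq0$, are uniformly bounded and have no zero. Their values at $0$ tend to $0$ with $\xi$. By Hurwitz's theorem they tend to $0$ locally uniformly, so \eqref{quarter} holds for all small $\xi\in E$.

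Let $\xi\in E\setminus\{0\}$. By the density of $E$, there is $\xi'\in E$ with $|\xi|/4\leq|\xi'|\leq|\xi|/2$. As in the $\lambda$-lemma \cite{MSS}, consider the holomorphic function $(g_\xi-g_0)/(g_{\xi'}-g_0)$ on $D$. It omits $0$ and $1$. Its value at $0$ is $(k_0(\xi)-k_0(0))/(k_0(\xi')-k_0(0))$, which has modulus at most $16$ by Koebe's distortion theorem. By Schottky's theorem it is bounded on $\overline{D(1/5)}$ by an absolute constant $C_2\geq16$. Put $t_0:=1/(10C_2)$. If $|\xi|\leq t_0$ and \eqref{quarter} holds for $\xi'$, then $g_{\xi'}(\eta)=k(\xi')$, and
$$|g_\xi(\eta)-g_0(\eta)|\leq C_2\,|k(\xi')-k(0)|\leq2C_2\,|\xi'|\,|k'(0)|\leq|k'(0)|/10.$$
So \eqref{quarter} holds for $\xi$. Finitely many such steps lead from any $\xi\in E$ with $|\xi|\leq t_0$ to the small values already treated.
\end{proof}

By the lemma, the discs define a separately holomorphic map $s$ on the cross $(E_0\times D)\cup(D\times E')$, where $E_0:=E\cap\overline{D(t_0)}$. Let $t\leq t_0$, and let $0\leq u\leq M$ be subharmonic on $D(t)$ and zero almost everywhere on $E_0\cap D(t)$. Averaging on discs of radius $9t/10$ gives
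$$u\leq\frac{1/2}{(9/10)^2}\,M\leq\frac23\,M\quad\text{on }D(t/10).$$
Iterating, we see that $E_0$ is locally regular at $0$ and that $\omega_{E_0}\leq4/9$ on $D(t_0/100)$. The same is true for $E'$. Remove from both sets the points where they are not locally regular, which does not affect these estimates. Theorem \ref{cross}, applied to all linear forms in $s$, extends $s$ to a holomorphic map from $D(t_0/100)^2$ to $\overline{B(3)}$ with $s(0)=a$. By the identity principle it takes its values in $\Gamma$ and is a section of $\Pi$. This is a sheet, with $\delta_0:=t_0\delta/100$.

The image of a section is open in $\Gamma$, and $\Pi$ is injective on it. So two sections over the same bidisc are either equal or disjoint. Distinct centers thus give disjoint sheets, and Proposition \ref{islands} is proved. \hfill$\Box$

\section{Horseshoes in the generic case}\label{horseshoes}

We prove points 1, 2 and 3 of Theorem \ref{main}. The assumptions are invariant under twists, and the maps $A$ with $A(F(0))\neq0$ are dense in $\Aff$ and in $\SAff$. We may therefore assume that $F(0)\neq0$. It is enough to find, for each small $\eps$, an element of $\SL$ at distance $O(\eps)$ from the identity which has a neighborhood in $\Aff$ on which the conclusion holds.

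\medskip

\noindent$\bullet$ {\bf The sheets converge to a product.}

Take the balls of Proposition \ref{balls}. The surface $(\Gamma-p_j)/r_j$ is the graph of an automorphism, so Proposition \ref{islands} gives $N_j\to\infty$ sheets in it, with the same $\delta_0$ for all large $j$. Write $s=(s^+,s^-)$ for the components of a sheet in the source and in the target.

The maps $s^+$ are injective, and their images are disjoint and lie in a ball of radius $3$. The Jacobian of $s^+$ has modulus $\delta_0|\partial_\xi s^+|$. The same holds for $s^-$ with $\partial_\eta$. Hence
$$\sum_s\int_{D^2}\big(|\partial_\xi s^+|^2+|\partial_\eta s^-|^2\big)\leq C.$$
We keep half of the sheets, for which the integral is $O(1/N_j)$. The holomorphic maps $D^2\to\overline{B(3)}$ form a compact metric space. So for each $n$, and $j$ large, $n$ of these sheets lie in a set of diameter $1/n$. After passing to a subsequence and discarding sheets, we still have $N_j\to\infty$, and all the sheets converge to a single map, uniformly in the choice of the sheet. By the integral bound, the limit has the form
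$$(\xi,\eta)\mapsto(\gamma^+(\eta),\gamma^-(\xi)),$$
and the derivatives of $\gamma^\pm$ have norm at least $\delta_0$.

Let $q_j=(z_j,w_j)\in Y_j$ be the point corresponding to the center of one of the sheets. We move the origin of the rescaled coordinates to $q_j$. The sheets now lie in the graph of
$$F_j(\zeta):=\big(F(z_j+r_j\zeta)-w_j\big)/r_j,$$
and $\gamma^\pm(0)=0$. Let $T^\pm$ be the tangent lines of $\gamma^\pm$ at $0$. The tangent plane of $\Gamma$ at $q_j$ converges to $T^+\times T^-$.

\medskip

\noindent$\bullet$ {\bf Choice of the twist.}

We can assume that $q_j/|q_j|$ converges to a unit vector $(z,w)$. Then $|w-z|\leq\eps$. Since $\sigma(q_j)\geq c$, we have $(z,w)\notin T^+\times T^-$. We claim that there is $L\in\SL$ with
$$\|L-\mathrm{Id}\|=O(\eps),\qquad Lw=z,\qquad LT^-\neq T^+.$$
Start with any $L$ that satisfies the first two conditions. If $w\in T^-$, then $z\notin T^+$, so $LT^-=\C z\neq T^+$. If $w\notin T^-$, the small transvections which fix $w$ move $T^-$, and we compose $L$ with one of them if necessary. Finally, choose $L_j\to L$ in $\SL$ with $L_jw_j=z_j$.

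\begin{lemma}\label{shift}
There is an open neighborhood $\mathcal V$ of $L$ in $\Aff$ such that, for all large $j$ and all $M\in\mathcal V$, the map $M\circ F_j$ has an $N_j$-horseshoe.
\end{lemma}

\begin{proof}
The map $\Phi(\xi,\eta):=L\gamma^-(\xi)-\gamma^+(\eta)$ vanishes at $0$, and its differential $J$ at $0$ is invertible. Choose $t_1<1/2$ such that $\mathrm{Id}-J^{-1}\Phi$ is $\frac14$-Lipschitz on $\overline{D(t_1)}{}^2$ for the maximum norm.

Let $(s_n)_{n\in\Z}$ be any sequence of sheets of the graph of $F_j$. We look for $X_n=(\xi_n,\eta_{n+1})\in\overline{D(t_1)}{}^2$ such that
$$\Phi_n(X):=M\big(s_n^-(\xi_n,\eta_n)\big)-s_{n+1}^+(\xi_{n+1},\eta_{n+1})=0\qquad(n\in\Z).$$
The difference $\Phi_n(X)-\Phi(X_n)$ depends only on $X_{n-1},X_n,X_{n+1}$. It is as small as we wish in the $C^1$ norm if $j$ is large and $M$ is close to $L$, uniformly in $n$ and in the sequence of sheets. So $X\mapsto(X_n-J^{-1}\Phi_n(X))_n$ is a $\frac12$-contraction of the closed ball of radius $t_1$ of $\ell^\infty(\Z,\C^2)$ into itself. Its fixed point is the unique solution in that ball. Each coordinate of an iterate of $0$ depends on finitely many $s_n$, so each coordinate of the solution depends continuously on $(s_n)$.

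The points $\zeta_n:=s_n^+(\xi_n,\eta_n)$ form an orbit of $M\circ F_j$. The point $\zeta_n$ determines $s_n$, because the sheets are disjoint. Hence $(s_n)\mapsto\zeta_0$ is a continuous injection which conjugates the shift to $M\circ F_j$.
\end{proof}

For $A\in\Aff$, the change of variable $\zeta\mapsto z_j+r_j\zeta$ conjugates $A\circ F$ to $M_{j,A}\circ F_j$, where
$$M_{j,A}(\zeta)=L_j\zeta+\frac1{r_j}\,(A-L_j)(w_j+r_j\zeta).$$
Given $N$, choose $j$ large with $N_j\geq N$. Then $M_{j,A}\in\mathcal V$ for all $A$ near $L_j$, and $A\circ F$ has an $N$-horseshoe. Point 1 follows, its second part by Baire's theorem.

If $0<\rho(F)<\infty$, then $1+|w_j|\leq Cr_j$. So there is one neighborhood of $L$ on which $M_{j,A}\in\mathcal V$ for all large $j$. For $A$ in it, $A\circ F$ has $N$-horseshoes for every $N$. This is point 2. Since $L$ and $L_j$ have determinant $1$, point 3 is proved as well. \hfill$\Box$

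\section{Homoclinic points in the generic case}\label{homoclinic}

We prove point 4. From now on $F$ is not affine and has Jacobian $1$. Consider the connected manifold
$$\Lambda:=\{|\lambda|>1\}\times\SL\times\C^2.$$
For $t=(\lambda,P,z)\in\Lambda$, let $\Delta_\lambda:=\mathrm{diag}(\lambda,\lambda^{-1})$ and put
\begin{align*}
G_t(\zeta)&:=P^{-1}DF(z)^{-1}\big(F(z+P\zeta)-F(z)\big),\qquad f_t:=\Delta_\lambda\circ G_t,\\
A_t(w)&:=z+P\Delta_\lambda P^{-1}DF(z)^{-1}\big(w-F(z)\big).
\end{align*}
Then $A_t\in\SAff$, and $\zeta\mapsto z+P\zeta$ conjugates $f_t$ to $A_t\circ F$. The origin is a saddle fixed point of $f_t$, with differential $\Delta_\lambda$.

\begin{proposition}\label{persist}
For $t$ outside a pluripolar subset of $\Lambda$, the origin has a transverse homoclinic point for $f_t$.
\end{proposition}

\noindent$\bullet$ {\bf Construction of one transverse homoclinic point.}

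By the fundamental theorem of affine geometry, there is a line $\ell$ such that $F(\ell)$ is not a line. Fix $z\in\ell$. For a generic $z'\in\ell$, the line $\ell'$ through $F(z)$ and $F(z')$ is transverse to $F(\ell)$ at both points. Choose $P$ so that $Pe_1$ is parallel to $\ell$ and $DF(z)Pe_2$ is parallel to $\ell'$. The map $G_t=(G_1,G_2)$ does not depend on $\lambda$, and $G_1(\cdot,0)$ has simple zeros at $0$ and at some $a\neq0$.

We let $\lambda\to\infty$, as in the anti-integrable limit of Aubry and Abramovici \cite{AA}. Put $\mu:=1/\lambda$. A sequence $\zeta_n=(x_n,y_n)$ is an orbit of $f_t$ if and only if
$$G_1(\zeta_n)-\mu\,x_{n+1}=0,\qquad y_n-\mu\,G_2(\zeta_{n-1})=0\qquad(n\in\Z).$$
The left sides define a holomorphic self-map of the Banach space of sequences which tend to $0$ as $|n|\to\infty$, depending holomorphically on $\mu\in\C$. For $\mu=0$ it vanishes at the sequence with $\zeta_0=(a,0)$ and $\zeta_n=0$ otherwise. Its differential there is block diagonal and invertible. By the implicit function theorem, for $|\lambda|$ large there is a homoclinic orbit at which the differential is still invertible. A nonzero vector tangent to both invariant manifolds would generate an element of the kernel. So the orbit is transverse.

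\medskip

\noindent$\bullet$ {\bf Propagation outside a pluripolar set.}

The unstable and stable manifolds of the origin have their classical parametrizations
$$\varphi_t^u(\xi)=\lim_n f_t^{\,n}(\lambda^{-n}\xi e_1),\qquad
\varphi_t^s(\eta)=\lim_n f_t^{-n}(\lambda^{-n}\eta e_2).$$
These are injective immersions of $\C$ which depend holomorphically on $t$. Their derivatives at $0$ are $e_1$ and $e_2$, and $f_t$ acts on them by $\xi\mapsto\lambda\xi$ and $\eta\mapsto\eta/\lambda$. Let $X$ be the quotient of $\Lambda\times(\C^*)^2$ by $(t,\xi,\eta)\mapsto(t,\lambda\xi,\eta/\lambda)$. The homoclinic orbits form the closed analytic set
$$\mathcal H:=\{\varphi^u_t(\xi)=\varphi_t^s(\eta)\}\subset X.$$

The map $Q(t,\xi,\eta):=(t,\xi\eta)$ is well defined on $X$. Every point of $X$ has a representative with $|\lambda|^{-1}\leq|\xi/\eta|\leq|\lambda|$, so $Q:X\to\Lambda\times\C^*$ is proper. By the inverse function theorem, $(0,0)$ is the only small solution of $\varphi_t^u(\xi)=\varphi^s_t(\eta)$, locally uniformly in $t$. Using the same representatives, we see that $|\xi\eta|$ is bounded away from $0$ on $\mathcal H$, locally uniformly in $t$. Therefore $Q:\mathcal H\to\Lambda\times\C$ is proper.

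Near the transverse orbit constructed above, $\mathcal H$ is a graph over an open subset of $\Lambda$. Let $\Sigma$ be the irreducible component of $\mathcal H$ containing this graph. Then $\dim\Sigma=\dim\Lambda$. By Remmert's theorem, $Q(\Sigma)$ is an irreducible hypersurface of $\Lambda\times\C$, and it avoids $\Lambda\times\{0\}$. Its complement is pseudoconvex over each coordinate ball of $\Lambda$. By Hartogs' theorem, the function
$$u(t):=-\log\inf\{|\xi\eta|:\ (t,\xi,\eta)\in\Sigma\}$$
is plurisubharmonic on $\Lambda$, with the value $-\infty$ where the fiber of $\Sigma$ is empty. It is not identically $-\infty$. So $\Sigma$ has a point over every $t$ outside a pluripolar set.

The tangential orbits form a proper analytic subset of the irreducible space $\Sigma$. This subset has dimension less than $\dim\Lambda$, so its projection to $\Lambda$ is pluripolar. Proposition \ref{persist} follows. \hfill$\Box$

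\medskip

\noindent$\bullet$ {\bf Proof of point 4 in Theorem \ref{main}.}

Let $\mathcal X$ be the manifold of pairs $(A,z)$ with $A\in\SAff$ and $z$ a saddle fixed point of $A\circ F$. Such a pair is determined by $z$ and by the differential at $z$, which is an arbitrary matrix of $\SL$ with trace outside $[-2,2]$. Hence $t\mapsto(A_t,z)$ is a surjective submersion from $\Lambda$ to $\mathcal X$. By Proposition \ref{persist}, the pairs for which $z$ has no transverse homoclinic point form a pluripolar subset of $\mathcal X$. The projection $\mathcal X\to\SAff$ is a local biholomorphism, so the image of this subset is pluripolar. This is the first assertion.

It remains to see that the open image of $\mathcal X$ is dense. Let $A_0\in\SAff$ with $A_0(F(0))\neq0$. By Lemma \ref{cone}, the graph of $A_0\circ F$ has a point $(z,w)$ in $\Cone_\eps$. There is $L\in\SL$ at distance $O(\eps)$ from the identity with $Lw=z$, so $z$ is fixed by $L\circ A_0\circ F$. After a further small twist fixing $z$, the trace at $z$ is outside $[-2,2]$.

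The twists with a transverse homoclinic point are thus dense in $\SAff$. They form an open set, and they have positive entropy by the Birkhoff--Smale theorem. \hfill$\Box$

\medskip

\noindent{\bf Question.} Does point 1 of Theorem \ref{main} hold for every transcendental automorphism? Under \eqref{growth}, is the set of twists with finite entropy pluripolar? We only prove that it is meager.

\begin{thebibliography}{99}

\bibitem{ABFP} L. Arosio, A. M. Benini, J. E. Forn\ae ss, H. Peters, \emph{Dynamics of transcendental H\'enon maps III: infinite entropy}, J. Mod. Dyn. 17 (2021), 465--479.

\bibitem{AL} L. Arosio, F. L\'arusson, \emph{Dynamics of generic automorphisms of Stein manifolds with the density property}, arXiv:2303.05002.

\bibitem{AA} S. Aubry, G. Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D 43 (1990).

\bibitem{BD} E. Bedford, J. Diller, \emph{Energy and invariant measures for birational surface maps}, Duke Math. J. 128 (2005).

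\bibitem{BLS} E. Bedford, M. Lyubich, J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. IV: the measure of maximal entropy and laminar currents}, Invent. Math. 112 (1993).

\bibitem{BFP} A. M. Benini, J. E. Forn\ae ss, H. Peters, \emph{Entropy of transcendental entire functions}, arXiv:1808.06360.

\bibitem{BHI} G. Buzzard, S. Hruska, Yu. Ilyashenko, \emph{Kupka--Smale theorem for polynomial automorphisms of $\C^2$ and persistence of heteroclinic intersections}, Invent. Math. 161 (2005).

\bibitem{CS} H. I. Choi, R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. 81 (1985).

\bibitem{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.

\bibitem{DT} H. De Th\'elin, \emph{Sur la laminarit\'e de certains courants}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

\bibitem{DT2} H. De Th\'elin, \emph{Un crit\`ere de laminarit\'e locale en dimension quelconque}, arXiv:math/0512028.

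\bibitem{Du} R. Dujardin, \emph{H\'enon-like mappings in $\C^2$}, Amer. J. Math. 126 (2004).

\bibitem{F} F. Fiala, \emph{Le probl\`eme des isop\'erim\`etres sur les surfaces ouvertes \`a courbure positive}, Comment. Math. Helv. 13 (1941).

\bibitem{FM} S. Friedland, J. Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems 9 (1989), 67--99.

\bibitem{I} T. Ilmanen, \emph{Singularities of mean curvature flow of surfaces}, preprint, 1995.

\bibitem{JP} M. Jarnicki, P. Pflug, \emph{Separately analytic functions}, EMS Tracts in Mathematics 16, 2011.

\bibitem{K} R. Kaur, \emph{Two remarks on transcendental shift-like maps on $\C^N$}, arXiv:2604.27832.

\bibitem{MSS} R. Ma\~n\'e, P. Sad, D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem{Si} J. Siciak, \emph{Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\C^n$}, Ann. Polon. Math. 22 (1969).

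\bibitem{S} J. Smillie, \emph{The entropy of polynomial diffeomorphisms of $\C^2$}, Ergodic Theory Dynam. Systems 10 (1990), 823--827.

\bibitem{St} W. Stoll, \emph{The growth of the area of a transcendental analytic set. I, II}, Math. Ann. 156 (1964).

\bibitem{V} G. Vigny, \emph{Hyperbolic measure of maximal entropy for generic rational maps of $\mathbb P^k$}, Ann. Inst. Fourier 64 (2014).

\end{thebibliography}
\end{document}
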